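\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\pg}[1]{\langle #1\rangle}
\newcommand{\dd}{\partial}
\newcommand{\ff}{\mathfrak f}
\newcommand{\nn}{\mathfrak n}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\oP}{\overline P}

\begin{document}
\title{Orlik--Solomon Algebras That Are Not Cohomology Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $M$ be a simple matroid on a finite set $E$. Its \emph{Orlik--Solomon algebra} $A(M)$ is the quotient of the exterior algebra over $\Z$ on generators $e_p$, $p\in E$, of degree one by the relations
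$$
 (e_{p_1}-e_{p_0})\cdots(e_{p_k}-e_{p_0})=0
 \qquad\text{for all circuits }\{p_0,\dots,p_k\}.
$$
If $M$ is the matroid of a complex hyperplane arrangement, then $A(M)$ is the integral cohomology ring of the complement~\cite{OS}. I.~Gelfand and G.~Rybnikov~\cite{GR} and A.~Bj\"orner and G.~Ziegler~\cite{BZ} extended this to orientable matroids, with the Salvetti complex in place of the complement. An arbitrary matroid can be represented by an arrangement of homotopy spheres~\cite{Sw}, and $A(M)$ can be recovered from its Bergman fan~\cite{Zh}. Neither result provides a space whose cohomology ring is $A(M)$, and to our knowledge it has been open whether such a space always exists. We prove that it does not.

Denote by $\PG(n,q)$ the matroid of points of the $n$-dimensional projective space over $\F_q$, and by $L(M)$ the holonomy Lie ring of $M$ (see section~1). For a group $\pi$, let $\gr\pi=\bigoplus_n\gamma_n\pi/\gamma_{n+1}\pi$ be the Lie ring of its lower central series.

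\begin{theorem}
Suppose that the restriction of $M$ to some subset of $E$ is isomorphic to $\PG(3,2)$. Then
\begin{enumerate}
\item no topological space has integral cohomology ring isomorphic to $A(M)$;
\item no group $\pi$ has $\gr\pi$ isomorphic to $L(M)$, even modulo the components of degree $\ge5$.
\end{enumerate}
\end{theorem}

The matroid $\PG(3,2)$ has 15 points and rank~4. The rank is the least possible: we check in the Appendix that $A(M)$ is a cohomology ring whenever $M$ has rank at most~3. The theorem applies to $\PG(n,q)$ for all $n\ge3$ and all even $q$. These matroids are supersolvable, so their Orlik--Solomon algebras are Koszul~\cite{SY}. Steenrod operations do not rule out these rings, since $A(M)\otimes\F_l$ is a quotient of the cohomology of a torus, on which they act trivially.

The obstruction comes from the cubic terms of the relations of the fundamental group. The Campbell--Hausdorff formula forces certain coefficients of these terms to lie in $\frac12+\Z$, while the third cohomology imposes linear equations which force them to be integers. Cubic terms were used by Rybnikov~\cite{Ryb} to distinguish the groups of two arrangements with the same matroid. The closest negative result we know is that of D.~Ruberman and L.~Starkston~\cite{RS}, who showed that the Fano plane cannot be realized by topological spheres in $\mathbb{CP}^2$; its Orlik--Solomon algebra is nevertheless a cohomology ring. Our final computation is an additive analogue of the fact that the Fano plane forces $-1=1$ in the Tutte group of A.~Dress and W.~Wenzel~\cite{DW}.

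\section{Cocycles}

\subsection{The holonomy Lie ring}
Flats of rank 2 and 3 are called \emph{lines} and \emph{planes}, and $\vee$ denotes the join of flats. A \emph{flag} is a triple $p\in X\subset Y$ consisting of a point, a line and a plane. Let $V$ be the free abelian group with the basis $x_p$ dual to $e_p$. For a flat $F$, put $z_F=\sum_{p\in F}x_p$.

The ring $A=A(M)$ is a free abelian group, with the no-broken-circuit monomials as a basis~\cite{Bj}. We regard the dual group $A_n^*$ as a subgroup of $\Lambda^nV$. If $F_1\subset\dots\subset F_n$ is a chain of flats, then
\begin{equation}\label{chain}
 z_{F_1}\wedge\dots\wedge z_{F_n}\in A_n^*.
\end{equation}
Indeed, the restriction of $e_p$ to the span of the $z_{F_i}$ depends only on the number of flats in the chain that contain $p$. Points for which these numbers are distinct are independent. Hence every circuit has two points with the same restriction, and its relation restricts to zero.

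Choose a point $p_X$ on each line $X$. The monomials $e_{p_X}e_p$ with $p\in X\setminus\{p_X\}$ form a basis of $A_2$, and the bivectors $z_X\wedge x_p$ form the dual basis of $R=A_2^*$. The \emph{holonomy Lie ring}~\cite{Ko} $L=L(M)=\bigoplus_{n\ge1}L_n$ is the quotient of the free Lie ring on $V$ by the ideal generated by $R$, where $u\wedge v$ is identified with $[u,v]$. For a flag $p\in X\subset Y$ we have
\begin{equation}\label{sums}
 z_Y\wedge x_p=\sum_{p\in X'\subset Y}z_{X'}\wedge x_p,
 \qquad z_Y\wedge z_X=\sum_{q\in X}z_Y\wedge x_q,
\end{equation}
where $X'$ runs over lines. So these bivectors belong to $R$, and $x_p$, $z_X$, $z_Y$ commute in $L$.

\subsection{The cocycle of a space}
Define a linear map $c_0\colon\Lambda^2V\to L_3\otimes\Q$ by
$$
 c_0(x_p\wedge x_q)=\tfrac12\,[x_p+x_q,[x_p,x_q]].
$$

\begin{defn}
A \emph{cocycle} is a linear map $c\colon R\to L_3\otimes\Q$ such that
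\begin{equation}\label{coc}
 [x_p,c(z_X\wedge z_Y)]+[z_X,c(z_Y\wedge x_p)]+[z_Y,c(x_p\wedge z_X)]=0
\end{equation}
in $L_4\otimes\Q$ for every flag $p\in X\subset Y$. It is \emph{of group type} if $c-c_0$ maps $R$ into the image of $L_3$.
\end{defn}

\begin{prop}\label{space}
Assume that $A(M)$ is the integral cohomology ring of a space, or that $L(M)\simeq\gr\pi$ modulo degrees $\ge5$ for some group $\pi$. Then there is a cocycle of group type.
\end{prop}

\begin{proof}
Let $F$ be the free group on generators $g_p$, $p\in E$, and let $\ff$ be the free Lie algebra on $V\otimes\Q$, completed with respect to the degree. Set $g_p=\exp x_p$. By the Campbell--Hausdorff formula,
$$
 \log(g_pg_qg_p^{-1}g_q^{-1})\equiv[x_p,x_q]+\tfrac12[x_p+x_q,[x_p,x_q]]\pmod{\ff_{\ge4}}.
$$
Suppose that for each $\rho$ in a basis of $R$ we are given an element $r_\rho\in\gamma_2F$ whose class in $\gamma_2F/\gamma_3F=\Lambda^2V$ is $\rho$. Write $\log r_\rho\equiv\rho+\tilde c(\rho)$ modulo $\ff_{\ge4}$, and extend $\tilde c$ to a linear map $R\to\ff_3$. Let $c$ be its projection to $L_3\otimes\Q$. Each $r_\rho$ is a product of commutators of generators and an element of $\gamma_3F$, so $c-c_0$ takes values in the image of $L_3$. It remains to choose the $r_\rho$ so that \eqref{coc} holds. Fix a flag, put $(u,v,t)=(x_p,z_X,z_Y)$, and let $\sum'$ denote the sum over the cyclic permutations of $u,v,t$.

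Let $K$ be a CW complex with $H^*(K,\Z)=A$. Its homology groups are finitely generated~\cite[Proposition~3F.12]{Ha}, hence free and dual to the $A_n$. In particular $V$ is the abelianization of $\pi=\pi_1K$, and the natural map $H_n(K)\to\Lambda^nV$ identifies $H_n(K)$ with $A_n^*$. Lifting the $x_p$ to $\pi$, we get a surjection $F\to\Gamma=\pi/\gamma_4\pi$ with kernel $N\subset\gamma_2F$. By Hopf's formula, $H_2(\Gamma)=N/[F,N]$. Let $r_\rho\in N$ represent the image of $\rho\in H_2(K)$. The exact sequence~\cite{St}
$$
 H_2(K)\longrightarrow H_2(\Gamma)\longrightarrow\gamma_4\pi/\gamma_5\pi\longrightarrow0
$$
shows that $N$ is generated by $[F,N]$, $\gamma_4F$ and the $r_\rho$. Since $F/\gamma_4F$ is nilpotent, $N$ is the normal closure of $\gamma_4F$ and the $r_\rho$. Thus the Malcev Lie algebra of $\Gamma$ is $\ff/\nn$, where $\nn$ is spanned by the elements $\rho+\tilde c(\rho)$, by $[V,R]$ and by $\ff_{\ge4}$.

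The rational homology of a finitely generated nilpotent group is naturally isomorphic to that of its Malcev Lie algebra~\cite{No,Pi}. By \eqref{chain}, the trivector $\xi=u\wedge v\wedge t$ comes from $H_3(K)$, so it lifts to a cycle in the Chevalley--Eilenberg complex $(\Lambda^*(\ff/\nn),d)$. Represent this cycle by $\xi+\xi_4+\dotsb\in\Lambda^3\ff$, where $\xi_4$ has total degree~4. Its boundary belongs to $\nn\wedge\ff$, and with a suitable sign convention its component of degree~3 is $\sum'[u,v]\wedge t$. The description of $\nn$ then gives
$$
 d\xi_4\equiv{\textstyle\sum'}\,\tilde c(u\wedge v)\wedge t
 \pmod{R\wedge\ff_2+[V,R]\wedge\ff_1}.
$$
Applying $d$ once more and projecting to $L_4\otimes\Q$, we obtain \eqref{coc}.

Now let $\gr\pi\simeq L$ modulo degrees $\ge5$. Choose the $r_\rho$ in the kernel of $F\to\pi/\gamma_5\pi$, and let $\ff/\nn$ be the Malcev Lie algebra of the latter group. The element $\sum'[[u,v]+\tilde c(u\wedge v),\,t]$ belongs to $\nn$, and its cubic term vanishes by the Jacobi identity. So its quartic term is zero in $\gr_4\pi\otimes\Q=L_4\otimes\Q$, which is \eqref{coc}.
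\end{proof}

\begin{remark}
In the case of a space, products that survive in degree~3 prevent new relations in the graded object. This is a first-order form of the spectral sequence argument of L.~Positselski and A.~Vishik~\cite[\S3.2]{PV}. At first order their Koszul hypothesis is not needed.
\end{remark}

\section{Polygons}

From now on, fix a subset $S\subset E$ on which $M$ is isomorphic to $\PG(3,2)$, and identify $S$ with $\F_2^4\setminus\{0\}$. The lines and planes of the matroid $S$ will be called \emph{binary}; they have 3 and 7 points. The closure in $M$ of a binary plane $P$ is denoted by $\oP$. Every flat of $M$ meets $S$ in a flat of $S$. Recall that two binary lines in a binary plane always meet, and that two distinct binary planes meet in a binary line.

\subsection{Linear functions on $L$}
For a linear function $w$ on $L_m\otimes\Q$, a point $p$ and a subset $F\subset E$, put
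$$
 (\dd_pw)(u)=w([x_p,u]),\qquad \dd_Fw=\sum_{p\in F}\dd_pw .
$$
For $m\ge2$, the function $w$ is determined by its derivatives $\dd_pw$. We will use the following functions. The construction is the standard one by special derivations~\cite{Dr}, and formula \eqref{der} is a part of the cobracket of A.~Goncharov's dihedral Lie coalgebra~\cite{Go}.

\begin{prop}\label{poly}
With every cyclic sequence $a_0,\dots,a_m\in\F_2^4$ with zero sum, $m\ge1$, one can associate a homomorphism $\pg{a_0,\dots,a_m}\colon L_m\to\Z$ so that $\pg{0,0}=0$, $\pg{a,a}=e_a$ for $a\in S$, and for $m\ge2$
\begin{equation}\label{der}
 \dd_p\pg{a_0,\dots,a_m}=\sum_{i:\,a_i=p}
 \bigl(\pg{\dots,a_i+a_{i+1},\dots}-\pg{\dots,a_{i-1}+a_i,\dots}\bigr).
\end{equation}
In each term two neighbouring entries are replaced by their sum.
\end{prop}

\begin{proof}
Consider the free associative ring on letters $y_s$, $s\in\F_2^4$. For $a\in S$, let $x_a$ act by the derivation $y_s\mapsto[y_s,y_{s+a}]$, and let the other $x_p$ act by zero. Suppose that a line $X$ meets $S$ in a binary line, and let $C$ be a coset of the corresponding two-dimensional subspace. On the subring generated by the $y_s$ with $s\in C$, the element $z_X$ acts as the commutator with $\sum_{s\in C}y_s$. Each $x_a$ with $a\in X$ preserves this subring and kills this sum, so it commutes with $z_X$. The relations for the other lines hold trivially.

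Thus $L$ acts by derivations $D_u$. For $u\in L_m$ we have $D_uy_s=[y_s,u_s]$ for a unique Lie polynomial $u_s$ of degree $m$ without the monomial $y_s^m$. This follows by induction, together with the formula
\begin{equation}\label{br}
 [x_a,u]_s=D_{x_a}u_s-[y_{s+a},u_{s+a}]+[y_{s+a},u_s].
\end{equation}
Choose $s_0,\dots,s_m$ with $a_i=s_i+s_{i+1}$, the indices being taken modulo $m+1$. Define $\pg{a_0,\dots,a_m}(u)$ as the coefficient of $y_{s_1}\cdots y_{s_m}$ in $u_{s_0}$. It does not depend on the choice, as the action commutes with translations. It is cyclically invariant because $\sum_s[y_s,u_s]=D_u\sum_sy_s=0$.

Finally, let $u\in L_{m-1}$, and let $C_i$ be the value at $u$ of the function obtained by omitting $s_i$. Take the coefficient of $y_{s_1}\cdots y_{s_m}$ in \eqref{br} with $s=s_0$. The first term contributes $C_{i+1}-C_i$ for each $0<i<m$ with $a_i=a$. The other two contribute $C_1-C_0$ if $a_0=a$, and $C_0-C_m$ if $a_m=a$. This proves \eqref{der}.
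\end{proof}

\begin{defn}
The function $\pg{a_0,\dots,a_m}$ is called a \emph{polygon} with \emph{edges} $a_i$. It lies \emph{in} a binary plane $P$ if all its nonzero edges belong to $P$. A quadrangle is \emph{nondegenerate} if its edges span a binary plane. The $\Q$-span of the quadrangles in $P$ is denoted by $\cQ(P)$.
\end{defn}

A zero edge would contribute nothing to the sum in \eqref{der}, so by telescoping $\dd_Fw=0$ whenever $F$ contains all nonzero edges of a polygon $w$. In particular, a polygon with $m\ge2$ vanishes if its nonzero edges are all equal.

For distinct $a,b\in S$ put
$$
 T_{a,b}=\pg{a,b,a+b},\qquad \ell_{a,b}=\pg{a,0,b,a+b}.
$$
By \eqref{der}, the triangle $T_{a,b}$ is alternating under permutations of its three edges. It takes the value $-1$ on $[x_a,x_b]$, and it vanishes on $[x_p,x_q]$ unless $p$ and $q$ are both among its edges. So the triangles of different binary lines are linearly independent. The only nonzero derivatives of $\ell_{a,b}$ are
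$$
 \dd_a\ell_{a,b}=T_{a,b},\qquad \dd_b\ell_{a,b}=T_{b,a},
$$
and for a nondegenerate quadrangle
\begin{equation}\label{dq}
 \dd_a\pg{a,b,c,d}=T_{c,d}-T_{b,c}.
\end{equation}
Comparing derivatives, one gets
$$
 \ell_{a,b}=\ell_{b,a},\qquad \ell_{a,b}+\ell_{b,a+b}+\ell_{a+b,a}=0,\qquad \pg{a,b,a,b}=4\ell_{a,b},
$$
and, for nondegenerate quadrangles,
\begin{gather}
 \pg{a,b,c,d}=\pg{a,d,c,b},\label{rev}\\
 \pg{a,b,c,d}+\pg{a,c,d,b}+\pg{a,c,b,d}=0.\label{shuffle}
\end{gather}
If the nonzero edges of a quadrangle lie on the binary line through $a$ and $b$, then its derivatives are multiples of $T_{a,b}$ with zero sum, so it is a combination of $\ell_{a,b}$ and $\ell_{b,a+b}$. Hence $\cQ(P)$ is spanned by the $\ell_{a,b}$ and the nondegenerate quadrangles in $P$.

\subsection{Pentagons in a binary plane}
Part (b) of the next lemma says that derivations of degree~2 of the holonomy Lie algebra of the Fano plane are inner, as far as polygons can detect.

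\begin{lemma}
Let $P$ be a binary plane.

\textup{(a)} For any binary line $B\subset P$, the space $\cQ(P)$ is spanned by the functions $\dd_aW$, where $a\in P\setminus B$ and $W$ is a pentagon in $P$.

\textup{(b)} Let $\phi\colon\cQ(P)\times P\to\Q$ be linear in the first argument. Suppose that
\begin{equation}\label{D}
 \sum_{b\in B}\phi(\dd_rW,b)=\phi(\dd_BW,r)
\end{equation}
for all pentagons $W$ in $P$, all binary lines $B\subset P$ and all $r\in B$. Then there is a linear function $\tau$ on the span of the triangles in $P$ such that $\phi(w,r)=\tau(\dd_rw)$ for all $w$ and $r$. In particular, $\tau(T_{a,b})=\phi(\ell_{a,b},a)$.
\end{lemma}

\begin{proof}
We use three kinds of pentagons:
$$
 W_1=\pg{a,0,0,b,a+b},\qquad W_2=\pg{u,v,b,a,b},\qquad W_3=\pg{c,0,b,a,d}.
$$
In $W_1$ the points $a,b\in P$ are distinct. In $W_2$ the points $u,v,b$ form a basis of $P$ and $a=u+v$. In $W_3$ the quadrangle $\pg{c,b,a,d}$ is nondegenerate. By \eqref{der},
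\begin{align*}
 \dd_aW_1&=\ell_{a,b},\\
 \dd_uW_2&=4\ell_{a,b}-\pg{u+b,v,b,a}, &
 \dd_aW_2&=\pg{u,v,b,a+b}-\pg{u,v,a+b,b},\\
 \dd_cW_3&=\pg{c,b,a,d}-\ell_{a+b,b}, &
 \dd_aW_3&=\ell_{c,b}-\ell_{c,a+b}.
\end{align*}

(a) The pentagons $W_1$ give every $\ell_{a,b}$ with $\{a,b\}\not\subset B$. By \eqref{rev}, a nondegenerate quadrangle can be written as $\pg{c,b,a,d}$ with $c\notin B$ and $\{a,b\}\not\subset B$, so it is obtained from $W_3$. The $\ell_{a,b}$ with $a,b\in B$ are then obtained from $\dd_uW_2$.

(b) Note the following special case of \eqref{D}: if $s$ is the only point of $B$ that occurs among the edges of $W$, then $\phi(\dd_sW,r)=0$ for both other points $r\in B$.

Applied to $W_1$ and the line through $a$ and $r$, this gives $\phi(\ell_{a,b},r)=0$ for $r\notin\{a,b,a+b\}$. Next apply it to $W_2$ and $B=\{u,v+b,a+b\}$. For $r=v+b$ we get $\phi(\pg{u+b,v,b,a},v+b)=0$. As $v,b,a$ is an arbitrary basis of $P$, we have $\phi(w,r)=0$ whenever $w$ is nondegenerate and $r$ is the sum of two adjacent edges of $w$. The choice $r=a+b$ now gives $\phi(\ell_{a,b},a+b)=0$. Finally, take $W_2$ with $B=\{a,u+b,v+b\}$ and $r=u+b=v+(a+b)$. We get $\phi(\pg{u,v,b,a+b},u+b)=0$. So for nondegenerate $w$, the value $\phi(w,r)$ vanishes at all three points $r$ that are not edges of $w$.

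Put $t(a,b)=\phi(\ell_{a,b},a)$. Equation \eqref{D} for $W_1$, $B=\{a,b,a+b\}$ and $r=a$ reads $t(a,b)+t(b,a)=0$. Also,
$$
 t(a,b)+t(a,a+b)=-\phi(\ell_{b,a+b},a)=0.
$$
Hence $\tau(T_{a,b})=t(a,b)$ is well defined. The function $\tau(\dd_rw)$ satisfies \eqref{D}, because $\dd_r$ commutes with $\dd_B$ on polygons. Subtracting it from $\phi$, we may assume that $\phi(\ell_{a,b},r)=0$ for all $a,b,r$. Then \eqref{D} for $W_3$, $B=\{a,c,a+c\}$ and $r=a$ gives $\phi(\pg{c,b,a,d},a)=0$. Therefore $\phi=0$.
\end{proof}

\section{The Parity Obstruction}

\subsection{Normalized cocycles}
Let $c$ be a cocycle. For a linear function $w$ on $L_3\otimes\Q$, a line or plane $F$, and a point $p\in F$, write
$$
 w(F,p)=w\bigl(c(z_F\wedge x_p)\bigr).
$$
By \eqref{sums} and $z_X\wedge z_X=0$, we have
\begin{equation}\label{lin}
 w(Y,p)=\sum_{p\in X\subset Y}w(X,p),\qquad \sum_{p\in X}w(X,p)=0.
\end{equation}
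Evaluating a pentagon $W$ on \eqref{coc}, we get for every flag $p\in X\subset Y$
\begin{equation}\label{C}
 \sum_{q\in X}(\dd_pW)(Y,q)=(\dd_XW)(Y,p)-(\dd_YW)(X,p).
\end{equation}

Suppose that $c$ is of group type. For a quadrangle $w$,
$$
 w(c_0(x_p\wedge x_q))=\tfrac12(\dd_pw+\dd_qw)([x_p,x_q]).
$$
If $w$ is nondegenerate, this is zero, since $a$ is not an edge of the triangles in \eqref{dq}. If $w=\ell_{a,b}$ and $q=a$, it equals $-\frac12$ for $p=a+b$ and zero for all other $p$. Therefore
\begin{equation}\label{int}
 w(X,p)\in\Z\ \text{ for nondegenerate }w,\qquad
 \ell_{a,b}(X,a)\in
 \begin{cases}\frac12+\Z&\text{if }X=a\vee b,\\ \Z&\text{otherwise.}\end{cases}
\end{equation}
Similarly, $\ell_{a,b}(X,p)\in\Z$ for every line $X\ne a\vee b$ and every $p\in X$.

\begin{defn}
A cocycle is \emph{normalized} if $w(X,p)=0$ whenever $w\in\cQ(P)$ for a binary plane $P$ and the line $X$ is not contained in $\oP$.
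\end{defn}

\begin{prop}\label{norm}
If there is a cocycle of group type, then there is a normalized one.
\end{prop}

\begin{proof}
First, for any cocycle the required vanishing holds when $X\not\subset\oP$ and $X\cap P=\varnothing$. Indeed, the planes through $X$ meet $P$ in pairwise disjoint proper flats, and at most one of these is a binary line. So there is a binary line $B\subset P$ such that $(X\vee a)\cap P=\{a\}$ for all $a\in P\setminus B$. For a pentagon $W$ in $P$, equation \eqref{C} with $Y=X\vee a$ reads $(\dd_aW)(X,p)=0$, and part~(a) of the Lemma applies.

Now let $p\notin\oP$, and let $r\in B\subset P$, where $B$ is a binary line. Apply \eqref{C} to the flag $p\in p\vee r\subset p\vee B$ and a pentagon $W$ in $P$. Expand $(\dd_rW)(p\vee B,p)$ by \eqref{lin}; the lines that miss $P$ contribute nothing. The result is \eqref{D} for $\phi(w,r)=w(p\vee r,p)$. By part~(b) of the Lemma,
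$$
 w(p\vee r,p)=\tau_p(\dd_rw),\qquad\text{where}\quad \tau_p(T_{a,b})=\ell_{a,b}(p\vee a,p).
$$
The last expression is an integer and does not involve $P$. Every binary line whose closure misses $p$ lies in a binary plane whose closure misses $p$, so $\tau_p$ is well defined on the triangles of all such lines. Hence there is an integral combination $f(x_p)\in L_2$ of the elements $[x_a,x_b]$ such that $T_{a,b}(f(x_p))=\tau_p(T_{a,b})$ whenever $p\notin a\vee b$.

Extend $f$ linearly to $V$ and put $\delta f(u\wedge v)=[f(u),v]+[u,f(v)]$. This map takes values in $L_3$, and it satisfies \eqref{coc} because $x_p$, $z_X$, $z_Y$ commute. So $c-\delta f$ is a cocycle of group type. For $w\in\cQ(P)$, $r\in P$ and $p\notin\oP$, we have
$$
 w\bigl(\delta f(z_{p\vee r}\wedge x_p)\bigr)=(\dd_rw)(f(x_p))=\tau_p(\dd_rw).
$$
Replace $c$ by $c-\delta f$, and let $X\not\subset\oP$ be a line through a point $r\in P$. Then $w(X,p)=0$ for all $p\in X\setminus\{r\}$. By \eqref{lin}, the same holds for $p=r$.
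\end{proof}

\begin{prop}\label{inner}
For any cocycle and any binary plane $P$, there is a linear function $\tau$ on the span of the triangles in $P$ such that $w(\oP,r)=\tau(\dd_rw)$ for all $w\in\cQ(P)$ and $r\in P$. If the cocycle is of group type, then $\tau(T_{a,b})\in\frac12+\Z$.
\end{prop}

\begin{proof}
For a pentagon $W$ in $P$ we have $\dd_{\oP}W=0$. Let $q\in\oP\setminus P$. The lines through $q$ meet $P$ in disjoint flats, so $(q\vee a)\cap P=\{a\}$ for all $a\in P$ outside some binary line. For these $a$, equation \eqref{C} for the flag $q\in q\vee a\subset\oP$ reads $(\dd_aW)(\oP,q)=0$. By part~(a) of the Lemma, $w(\oP,q)=0$ for all $w\in\cQ(P)$.

Now take $Y=\oP$ in \eqref{C}, with $X$ the closure of a binary line $B$ and $p\in B$. We obtain \eqref{D} for $\phi(w,r)=w(\oP,r)$, so part~(b) of the Lemma provides $\tau$. The last assertion follows from $\tau(T_{a,b})=\ell_{a,b}(\oP,a)$ by \eqref{lin} and \eqref{int}.
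\end{proof}

\subsection{Pentagons of rank four}
In this subsection the cocycle is normalized. For linearly independent $u,v,t\in S$, consider the quadrangle with vertices $u,v,t,0$ and put
$$
 m(u,v,t)=\pg{u+v,v+t,t,u}\bigl((u+v)\vee(v+t),\,u+v\bigr).
$$

\begin{prop}\label{tetra}
One has $m(t,v,u)=-m(u,v,t)$. For any basis $k,u,v,t$ of $\F_2^4$,
$$
 m(u,v,t)=m(k,u,v)-m(k,u,t)+m(k,v,t).
$$
\end{prop}

\begin{proof}
Put $a_1=k+u$, $a_2=u+v$, $a_3=v+t$. Let $W=\pg{a_1,a_2,a_3,t,k}$ be the pentagon with vertices $k,u,v,t,0$, and let $w_k,w_u,w_v,w_t$ be the quadrangles obtained by omitting the indicated vertex. Then
$$
 \dd_{a_1}W=w_u-w_k,\qquad \dd_{a_2}W=w_v-w_u,\qquad \dd_{a_3}W=w_t-w_v.
$$
The planes spanned by the edges of these four quadrangles meet $Y=a_1\vee a_2\vee a_3$ in the lines
$$
 X_k=a_2\vee a_3,\quad X_u=(a_1+a_2)\vee a_3,\quad X_v=a_1\vee(a_2+a_3),\quad X_t=a_1\vee a_2.
$$
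By normalization, $w_i(X,q)=0$ for every line $X\subset Y$ other than $X_i$. So $w_i(Y,q)$ equals $w_i(X_i,q)$ if $q\in X_i$, and zero otherwise.

Take $X=X_t$ and $p\in X_t\setminus\{a_1,a_2\}$ in \eqref{C}. Only the last term survives, and it gives $w_t(X_t,p)=0$. By \eqref{lin},
$$
 w_t(X_t,a_2)=-w_t(X_t,a_1)=-m(k,u,v).
$$
By \eqref{rev}, the left-hand side is $m(v,u,k)$. This proves the first assertion, as every independent triple extends to a basis.

Now take $X=a_1\vee a_3$ and $p=a_1$ in \eqref{C}. We get
$$
 w_u(X_u,a_3)-w_k(X_k,a_3)=w_t(X_t,a_1)-w_v(X_v,a_1).
$$
By the first assertion, this reads $-m(k,v,t)+m(u,v,t)=m(k,u,v)-m(k,u,t)$.
\end{proof}

The next proposition deals with the points outside $S$. It is not needed for $M=\PG(3,2)$.

\begin{prop}\label{extra}
Let $\pg{h,a,o,d}$ be a nondegenerate quadrangle in a binary plane $P$, and let $k\in S\setminus P$. Let $p\in\oP\setminus S$ be such that $(p\vee h)\cap S=\{h\}$. For $s\in P\setminus\{o\}$, put $n_p(s)=\pg{s+o,s,k,k+o}(p\vee k,p)$. Then $n_p(s)=0$ unless $p\in o\vee s$, and
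$$
 \pg{h,a,o,d}(p\vee h,p)=n_p(d+o)-n_p(a).
$$
In particular, the left-hand side vanishes unless $p$ lies on $o\vee a$ or on $o\vee d$.
\end{prop}

\begin{proof}
The plane $o\vee s\vee k$ meets $\oP$ in $o\vee s$, so the first assertion follows from normalization.

Put $k'=k+o$, $W=\pg{h,a,k,k',d}$, $X=p\vee h$ and $Y=X\vee k$. If $Y\cap S$ were a binary plane, then $X=Y\cap\oP$ would contain a binary line. So $Y\cap S=\{h,k,h+k\}$, and the only edges of $W$ in $Y$ are $h$ and $k$. Thus \eqref{C} reads
$$
 (\dd_hW)(Y,p)=(\dd_hW)(X,p)+(\dd_kW)(X,p),
$$
where
\begin{align*}
 \dd_hW&=\pg{d+o,k,k',d}-\pg{a+o,a,k,k'},\\
 \dd_kW&=\pg{h,a,o,d}-\pg{h,a+k,k',d}.
\end{align*}
The planes of the two quadrangles in $\dd_hW$ contain $k$ but not $h$. So the only line through $p$ in $Y$ that can lie in either of them is $p\vee k$. Hence $(\dd_hW)(X,p)=0$ and $(\dd_hW)(Y,p)=n_p(d+o)-n_p(a)$. The plane of $\pg{h,a+k,k',d}$ meets $\oP$ in $h\vee d\ne X$, so this quadrangle vanishes at $(X,p)$.
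\end{proof}

\subsection{Main theorem}
By Proposition~\ref{space}, both statements of the theorem in the Introduction are consequences of the following one.

\begin{theorem}
A matroid with a restriction isomorphic to $\PG(3,2)$ has no cocycle of group type.
\end{theorem}

\begin{proof}
Suppose there is one. By Proposition~\ref{norm}, we may take it normalized. Choose a basis $o,a,b,k$ of $\F_2^4$, and let $P$ be the binary plane spanned by $o,a,b$. Write $s'=s+o$ for any $s$. Put $h=a+b$, and consider the two quadrangles
$$
 w=\pg{h,a,o,b'},\qquad w'=\pg{h',a,o,b}.
$$
Interchanging $b$ and $b'$ takes the pair $(w,h)$ to $(w',h')$. We compute the parity of the integer
$$
 \Sigma=w(\oP,h)+w'(\oP,h')
$$
in two ways.

By \eqref{dq}, we have $\dd_hw=T_{o,b'}-T_{a,o}$ and $\dd_{h'}w'=T_{o,b}-T_{a,o}$. Since $T_{o,b'}=-T_{o,b}$, Proposition~\ref{inner} gives $\Sigma=-2\tau(T_{a,o})$. So $\Sigma$ is odd.

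On the other hand, expand both summands of $\Sigma$ by \eqref{lin}. Write $\Sigma=\Sigma_1+\Sigma_2$, where $\Sigma_1$ comes from the closures of binary lines and $\Sigma_2$ from the other lines. By the definition of $m$ and by \eqref{rev},
$$
 w(h\vee a,h)=m(b',a',o),\qquad w(h\vee b',h)=m(a,b,o).
$$
By \eqref{shuffle}, we have $w=-\pg{h,o,b',a}-\pg{h,o,a,b'}$, so
$$
 w(h\vee o,h)=-m(a,b,b')-m(b',a',a).
$$
Put $\varepsilon(u,v)=m(k,u,v)$ for distinct $u,v\in P$. These are integers by \eqref{int}. By Proposition~\ref{tetra}, $m(u,v,t)=\varepsilon(u,v)-\varepsilon(u,t)+\varepsilon(v,t)$ for every basis $u,v,t$ of $P$. Hence the three binary lines through $h$ contribute
\begin{multline*}
 \bigl(\varepsilon(a',o)-\varepsilon(a',a)-\varepsilon(a,o)\bigr)
 +\bigl(\varepsilon(b,o)-\varepsilon(b',o)\bigr)\\
 +\bigl(\varepsilon(b',a)+\varepsilon(a,b')-\varepsilon(b,b')\bigr).
\end{multline*}
Adding the same expression with $b$ and $b'$ interchanged, we get
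$$
 \Sigma_1=2\bigl(\varepsilon(a',o)-\varepsilon(a',a)-\varepsilon(a,o)\bigr)+m(b,a,b')+m(b',a,b).
$$
The last two terms cancel by Proposition~\ref{tetra}. So $\Sigma_1$ is even, which already settles the case $M=\PG(3,2)$.

It remains to see that $\Sigma_2$ is even. For a line $X\subset\oP$ with $X\cap S=\{h\}$, we have $w(X,h)=-\sum_{p\in X\setminus\{h\}}w(X,p)$ by \eqref{lin}, and Proposition~\ref{extra} applies to each term. Every point of $(o\vee a)\setminus S$ or $(o\vee b)\setminus S$ lies on such a line, because the closures of two distinct binary lines of $P$ meet only in a point of $S$. The same holds for $h'$. Therefore
$$
 \Sigma_2=2\sum_{p\in(o\vee a)\setminus S}n_p(a)-\sum_{p\in(o\vee b)\setminus S}\bigl(n_p(b)+n_p(b')\bigr).
$$
The $n_p(a)$ are integers by \eqref{int}. For $p\in(o\vee b)\setminus S$, relations \eqref{rev} and \eqref{shuffle} give
$$
 n_p(b)+n_p(b')=-\pg{k,b,k',b'}(p\vee k,p).
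$$
Apply Proposition~\ref{extra} to this quadrangle, which lies in the binary plane spanned by $o,b,k$. As above, $(p\vee k)\cap S=\{k\}$. The lines $k'\vee b$ and $k'\vee b'$ meet $o\vee b$ only in $b$ and $b'$, so neither contains $p$. Hence $n_p(b)+n_p(b')=0$, and $\Sigma_2$ is even. Thus $\Sigma$ is even, a contradiction.
\end{proof}

\begin{remark}
The obstruction is concentrated at the prime~2, and the proof of the Lemma involves a division by~4. We do not know whether $A(\PG(3,2))\otimes\F_2$ is the mod~2 cohomology ring of a space, nor whether $A(\PG(n,q))$ is an integral cohomology ring for $n\ge3$ and odd $q$.
\end{remark}

\appendix
\section*{Appendix: $A(M)$ is a Cohomology Ring in Rank at Most Three}

Let $M$ be a nonempty simple matroid of rank at most~3. The relations of $A=A(M)$ involve only the differences $e_p-e_q$. Hence $A$ is the graded tensor product of an exterior algebra on one generator and the subring $\overline A$ generated by these differences. Since $A_n=0$ for $n>3$, we have $\overline A_n=0$ for $n>2$. The groups $\overline A_1$ and $\overline A_2$ are free abelian, and the map dual to the multiplication embeds $\overline A_2^{\,*}$ into $\Lambda^2\overline A_1^{\,*}$.

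Take a wedge of circles indexed by a basis of $\overline A_1^{\,*}$. For each element of a basis of $\overline A_2^{\,*}$, attach a 2-cell along a product of commutators representing it. For the resulting complex $K$, the map $H_2(K)\to\Lambda^2H_1(K)$ is the embedding above. So $H^*(K,\Z)\simeq\overline A$ and $H^*(K\times S^1,\Z)\simeq A$.

\end{document}
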